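\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\title{On opaque sets and sums of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em barrier}, or {\em opaque set}, for a convex body $K$ is a set that
meets every line meeting $K$. Jones showed in 1964 that a planar barrier is at
least half as long as the perimeter of $K$. For the unit square, the unit disk
and the unit equilateral triangle, the improvements on this bound known to us
are all smaller than $10^{-4}$. We prove lower bounds of $2.02$, $3.195$ and
$1.517$ for these three bodies, where Jones' bound is $2$, $\pi$ and $3/2$.
It follows that in every dimension, a barrier for a ball has area at least
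$1.017$ times that of a hemisphere. We do not determine the shortest barriers,
and large gaps to the best constructions remain.

The proof estimates a weighted sum of the pairwise distances between the points
of a barrier from both sides. The upper estimate bounds this sum by the measure
of the lines that are blocked more than once, counted with multiplicity. It
holds for arbitrary families of segments with small overlap, and its leading
constant is best possible.
\end{abstract}

\section{Introduction} \label{sec:intro}

The problem of blocking all lines through a convex region by a set of minimum
length goes back to Mazurkiewicz~\cite{M16} and Bagemihl~\cite{B59}.
A {\em barrier} for a planar convex body $K$ is a countable family of
rectifiable curves whose union meets every line that meets $K$. Its
{\em length} is the sum of the lengths of the curves. A barrier need not be
connected, and it need not lie in $K$. The infimum $b(K)$ of these lengths is
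unknown even when $K$ is a square, a disk, or an equilateral triangle. We refer
to~\cite{DJP14,FM86} for the history and for the best constructions.

Jones' argument~\cite{J64} gives $b(K)\ge p/2$, where $p$ is the perimeter of
$K$. For unrestricted barriers this stood for fifty years, until Kawamura,
Moriyama, Otachi and Pach~\cite{KMOP} proved the bound $2.00002$ for the unit
square, and $b(K)>p/2$ for every $K$ other than a triangle.
Izumi~\cite{I16} obtained $3/2+5\cdot10^{-13}$ for the equilateral triangle of
unit side. Kiderlen and Pausinger~\cite{KP25} refined the method
of~\cite{KMOP} with the help of a stability result of
Steinerberger~\cite{S25}. Their excess over $p/2$ is below $10^{-4}$ for the
square, and of the order of $10^{-6}$ for the disk.

The difficulty is that a barrier may consist of very many tiny pieces. It is
not hard to see that many {\em pairs} of pieces block common lines. However, a
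line blocked $n$ times accounts for $\binom n2$ pairs and for a waste of only
$n-1$, so a few heavily blocked lines might account for all the pairs. A lemma
of~\cite{KMOP}, which is the closest predecessor of our Theorem~\ref{T1},
excludes this for two separated groups of suitably oriented segments.
One then has to find two such groups in the barrier, at a considerable loss.

We prove an inequality that handles all pairs at once, with no assumption on
separation or orientation. It raises the known excess over $p/2$ by more than
two orders of magnitude for the square, four for the disk, and ten for the
triangle; see Table~\ref{table}. The bound for the disk also carries over to
balls in every dimension. The exact values of $b(K)$ remain open.

\begin{table}[hbtp]
\begin{center}
\begin{tabular}{||c|c|c|c||} \hline
Body & Old lower bound & New lower bound & Upper bound \\ \hline
square of side $1$ & $2.0000\ldots$ & $2.02$ \ $\dagger$
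 & $\sqrt2+\sqrt6/2=2.6389\ldots$ \\ \hline
disk of radius $1$ & $3.14159\ldots$ & $3.195$ \ $\dagger$
 & $4.799\ldots$ \\ \hline
triangle of side $1$ & $1.5000\ldots$ & $1.517$ \ $\dagger$
 & $\sqrt3=1.7320\ldots$ \\ \hline
\end{tabular}
\end{center}
\caption{\small Bounds on $b(K)$. The entries with $\dagger$ are proved in
Theorem~\ref{T2}.}
\label{table}
\end{table}

The quantity that we estimate is the integral of $|x-y|$ over all pairs of
points of the barrier, weighted by the sines of the angles that the line $xy$
makes with the barrier at $x$ and at $y$. Related pair integrals come from the
Crofton formula~\cite{Sa76}, and appear in the study of sets of nearly maximal
Favard length by Chang, D\k{a}browski, Orponen and Villa~\cite{CDOV}.
Ours is the integral of a $2\times2$ determinant over the space of lines.
Such determinants of moments are familiar in kinetic theory; see
Serre~\cite{Se18}. To deal with the heavily blocked lines we spread out their
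multiplicity by solving an obstacle problem, a device known in potential theory
as partial balayage~\cite{GS94}.

\section{Segments in a disk} \label{sec:disk}

Write $u(\theta)=(\cos\theta,\sin\theta)$ and
$v(\theta)=(-\sin\theta,\cos\theta)$. We parametrize the lines by
$$ \ell(\theta,t)=\{x:\langle x,u(\theta)\rangle=t\},\qquad
(\theta,t)\in\Gamma=(\RR/2\pi\ZZ)\times\RR, $$
so that each line occurs twice. Integrals with no indicated domain are taken
over $\Gamma$ with respect to $d\theta\,dt$.

Let $S$ be a countable family of segments of finite total length $|S|$.
Integrals over $S$ are taken with respect to length, and a point lying on
several segments is counted once for each. For $x\in S$, let $u(\theta_x)$ be a
normal of the segment containing $x$, and let $d_x(y)$ be the distance from $y$
to the line of that segment. Projecting each segment gives, for every $\theta$,
\begin{equation} \label{E1}
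\int_\RR\ \sum_{x\in S\cap\ell(\theta,t)}F(x)\,dt
=\int_S|\sin(\theta-\theta_x)|\,F(x)\,dx .
\end{equation}
Let $n=n_S(\theta,t)$ be the number of segments that meet $\ell(\theta,t)$.
By \eqref{E1}, $\int n=4|S|$. Define the {\em overlap} of $S$, and its largest
overlap in one direction, by
$$ W(S)=\int(n-1)_+,\qquad
H(S)=\sup_\theta\int_\RR(n(\theta,t)-1)_+\,dt . $$
The weighted sum of pairwise distances is
$$ I(S)=\int_S\int_S\frac{d_x(y)\,d_y(x)}{|x-y|}\,dx\,dy . $$

Suppose that $S$ is finite and lies in the closed unit disk centered at the
origin. Almost every line meets $S$ in $n$ points $tu(\theta)+z_iv(\theta)$,
with $|z_i|\le1$. Put
$$ m=\sum_i z_i,\qquad q=\sum_i z_i^2 . $$
The functions $n,m,q$ are bounded, they vanish for $|t|>1$, and $0\le q\le n$.
For $x$ and $y$ on two non-collinear segments, the map that sends $(x,y)$ to
the coordinates of the line $xy$ has the classical Jacobian
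$d_x(y)d_y(x)/|x-y|^3$; see~\cite{Sa76}. Collinear pairs contribute nothing to
either side of the next identity. Each line occurs twice in $\Gamma$, and each
pair of points occurs twice in $I(S)$. Therefore
\begin{equation} \label{E2}
I(S)=\int\sum_{i<j}(z_i-z_j)^2=\int(nq-m^2).
\end{equation}

The plan is as follows. The determinant $nq-m^2$ vanishes when $n\le1$, but it
may grow quadratically with $n$. We add second derivatives of a function
$\psi\ge0$ to $n$, $m$ and $q$, so as to bring the trace $n+q$ down to about
$4$. Lemma~\ref{L1} shows that the resulting cross term has a favorable sign,
and Lemma~\ref{L2} supplies $\psi$.

\begin{lemma} \label{L1}
Every nonnegative $\psi$ in the Sobolev space $W^{2,2}(\Gamma)$ satisfies
$$ \int\Big(n\,(\psi_{\theta\theta}+\psi-t\psi_t)+2m\,\psi_{\theta t}
+q\,\psi_{tt}\Big)\ge0 . $$
\end{lemma}
\begin{proof}
The coefficients are bounded and have compact support. By mollification, we may
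therefore assume that $\psi$ is smooth. Fix $x\in S$, and put
$t=\langle x,u(\theta)\rangle$, $z=\langle x,v(\theta)\rangle$ and
$h_x(\theta)=\psi(\theta,t)$. Since $t'=z$ and $z'=-t$,
$$ h_x''=\psi_{\theta\theta}+2z\psi_{\theta t}+z^2\psi_{tt}-t\psi_t . $$
By \eqref{E1} and two integrations by parts, the integral in the lemma equals
$$ \int_S\int_0^{2\pi}|\sin(\theta-\theta_x)|\,(h_x''+h_x)\,d\theta\,dx
=2\int_S\big(h_x(\theta_x)+h_x(\theta_x+\pi)\big)\,dx, $$
which is nonnegative.
\end{proof}

\begin{lemma} \label{L2}
Let $f\ge0$ be a bounded measurable function on $\Gamma$ that vanishes for
$|t|>1$. There is a compactly supported function $\psi\ge0$ in
$W^{2,2}(\Gamma)\cap C^1(\Gamma)$ such that, with $\Omega=\{\psi>0\}$ and
$\Delta=\partial_\theta^2+\partial_t^2$,
\begin{itemize}
\item[{\rm(i)}] $f+\Delta\psi=4$ almost everywhere in $\Omega$;
\item[{\rm(ii)}] $f\le4$, $\nabla\psi=0$ and $D^2\psi=0$ almost everywhere
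outside $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $M\ge\max(4,\sup f)$. On the cylinder $|t|<M$, let $\psi$ minimize
$\int\big(\frac12|\nabla\psi|^2+(4-f)\psi\big)$ among the nonnegative
$W^{1,2}$ functions with zero boundary values. We use two standard facts about
this obstacle problem~\cite[Chapters II and IV]{KS80}. First, the minimizer is
locally in $W^{2,r}$ for every $r<\infty$, hence in $C^1$, and it satisfies
$\Delta\psi\le4-f$ almost everywhere, with equality where $\psi>0$. Second, it
lies below every nonnegative $\varphi$ with $\Delta\varphi\le4-f$.

Let $\varphi(t)$ be the even $C^1$ function that vanishes for $|t|\ge M/4$ and
has $\varphi'=(4-M)t$ on $[0,1]$ and $\varphi'=4t-M$ on $[1,M/4]$. Then
$\varphi\ge0$ and $\varphi''\le4-f$. Thus $\psi$ vanishes for $|t|\ge M/4$, and
we extend it by zero. The gradient of a Sobolev function vanishes almost
everywhere on its zero set. Applying this to $\psi$ and then to its first
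derivatives gives (ii).
\end{proof}

\begin{theorem} \label{T1}
Let $S$ be a countable family of segments of finite total length in the unit
disk. If $W=W(S)\le1$ and $H=H(S)$, then
$$ I(S)\le4W\Big(1+\frac25H\sqrt W+\frac13H^2\Big). $$
\end{theorem}
\begin{proof}
The quantities $I$, $W$ and $H$ are nondecreasing in $S$. By monotone
convergence we may assume that $S$ is finite. Apply Lemma~\ref{L2} to $f=n+q$,
and note that $f\le2n$. Let $E=\int|\nabla\psi|^2$. Put
$k(t)=\max(-1,\min(1,t))$ and $g=\psi-k\psi_t$, and define
$$ \tilde n=n+\psi_{tt},\qquad \tilde m=m-\psi_{\theta t},\qquad
\tilde q=q+\psi_{\theta\theta}+g . $$
Then
\begin{align*}
\tilde n\tilde q-\tilde m^2={}&(nq-m^2)
+\big(n(\psi_{\theta\theta}+g)+2m\psi_{\theta t}+q\psi_{tt}\big)\\
&+\big(\psi_{\theta\theta}\psi_{tt}-\psi_{\theta t}^2\big)+g\psi_{tt}.
\end{align*}
The first term has integral $I(S)$, by \eqref{E2}. The second has a nonnegative
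integral by Lemma~\ref{L1}, since $k(t)=t$ wherever $n\ne0$. The third has
integral zero, by integration by parts. For the fourth,
$$ \int g\psi_{tt}=-\int\psi_t^2+\frac12\int k'\psi_t^2\ge-E . $$
Hence
\begin{equation} \label{E3}
I(S)\le\int(\tilde n\tilde q-\tilde m^2)+E .
\end{equation}

Outside $\Omega$, the integrand in \eqref{E3} equals $nq-m^2$. This is zero if
$n\le1$, and at most $f^2/4\le4$ otherwise. In both cases it is at most
$4(n-1)_+$. In $\Omega$ we have $\tilde n+\tilde q=4+g$, so the integrand is at
most $(4+g)^2/4=4+2g+g^2/4$.

Since $\int_\Omega\Delta\psi=\int\Delta\psi=0$, we have
$4|\Omega|=\int_\Omega f\le2\int_\Omega n$. Consequently
\begin{equation} \label{E4}
|\Omega|\le\int_\Omega(n-1)_+\le W .
\end{equation}
Moreover, $0\le k'\le1$ and $|k|\le1$ give
$$ \int g=\int(1+k')\psi\le2\int\psi,\qquad
\int g^2=\int\big((1+k')\psi^2+k^2\psi_t^2\big)\le2\int\psi^2+E . $$
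Substituting these estimates in \eqref{E3}, we obtain
\begin{equation} \label{E5}
I(S)\le4W+4\int\psi+\frac12\int\psi^2+\frac54E .
\end{equation}

It remains to bound the last three terms. For each $\theta$ we have
$\max_t\psi\le\frac12\int_\RR|\psi_t|\,dt$. By Lemma~\ref{L2}(i), \eqref{E4} and
the Cauchy--Schwarz inequality,
$$ E=\int\psi\,(f-4)\le2\int\psi\,(n-1)_+\le H\int|\psi_t|\le H\sqrt{WE} . $$
Thus $E\le H^2W$.

Let $N^2=\int\psi^2$. By \eqref{E4}, $\int\psi\le\sqrt W N\le N$. Also
$$ \int|\psi_t|\le HW,\qquad
\int|\psi_t|\cdot\int|\psi_\theta|\le\frac{WE}2\le\frac{H^2W^2}2 . $$
Bound one factor of $\psi^2$ by its maximum over $t$, and the other by its
maximum over $\theta$. This yields
$$ N^2\le\frac12\int|\psi_t|\cdot
\Big(\frac1{2\pi}\int\psi+\frac12\int|\psi_\theta|\Big)
\le\frac{HW}{4\pi}N+\frac{H^2W^2}8 . $$
Solving the quadratic inequality gives $N\le\frac25HW$. Now \eqref{E5} becomes
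$$ I(S)\le4W+\frac85HW^{3/2}+\frac2{25}H^2W^2+\frac54H^2W . $$
The theorem follows, because $W\le1$ and $\frac2{25}+\frac54<\frac43$.
\end{proof}

The constant $4$ cannot be lowered. Take two chords of length $\varepsilon$
perpendicular to a diameter, one near each of its ends. As $\varepsilon\to0$,
we have $I\sim4\varepsilon^2$, $W\sim\varepsilon^2$ and $H=\varepsilon$.

\section{Barriers in the plane} \label{sec:plane}

For every barrier of finite length and every $\varepsilon>0$, there is a barrier
made of countably many segments that is longer by at most
$\varepsilon$~\cite{DJP14,KMOP}. So let $B$ be such a segment barrier for $K$,
and write its length as
$$ L=\frac p2+\delta . $$
Let $w(\theta)$ be the width of $K$ in the direction $u(\theta)$, let $D$ be the
diameter of $K$, and let $a$ be the area of $\frac12(K-K)$. The standard
formulas for perimeter and area in terms of the support function give
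$$ p=\int_0^\pi w\,d\theta,\qquad a=\frac14\int_0^\pi(w^2-w'^2)\,d\theta . $$
The total projection of $B$ and its excess over the width are
$$ \beta(\theta)=\int_B|\sin(\theta-\theta_x)|\,dx,\qquad e=\beta-w . $$
Both functions are Lipschitz and have period $\pi$. Since $B$ is a barrier,
$e\ge0$. Also $\int_0^\pi e\,d\theta=2\delta$, which gives Jones' bound
$\delta\ge0$. Put $\eta=\max e$.

We now bound the sum of distances from below. Fix a point $x$ of the barrier.
The lines parallel to its segment have to be blocked, so many points $y$ are far
from the line of that segment. If $\delta$ is small, averaging over $x$ shows
that $d_x(y)$ and $d_y(x)$ are often large simultaneously. The Fourier
expansion of $e$, used at the end of the proof, also plays a role
in~\cite{S25}.

\begin{lemma} \label{L3}
Let $S$ be the part of $B$ in the unit disk, and let $\Lambda=L-|S|$.
For every $s>0$,
$$ I(S)\ge\frac{2s}3\Big(a-\frac{sL}2+\frac\pi4\eta^2-\delta\eta\Big)
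-\frac{s(2D-s)}3\,\Lambda . $$
\end{lemma}
\begin{proof}
Let $\chi(r)=1-(1-r/s)_+^3$ for $r\ge0$. We claim that for all $X,Y\ge0$,
\begin{equation} \label{E6}
\frac{XY}{X+Y}\ge\frac s3\big(\chi(X)+\chi(Y)-1\big),
\end{equation}
where the left side is read as $0$ if $X=Y=0$. By scaling, take $s=1$. The left
side is nondecreasing in each variable and $\chi$ is constant on $[1,\infty)$,
so we may assume that $X,Y\le1$. With $\sigma=X+Y>0$, we have
$$ \frac{3XY}\sigma+(1-X)^3+(1-Y)^3-1
=(1-\sigma)^2\Big(1-\sigma+\frac{3XY}\sigma\Big). $$
Since $\sigma\le2$, the last factor is at least $(1-X)(1-Y)\ge0$. This
proves \eqref{E6}.

The ratios $d_x(y)/|x-y|$ and $d_y(x)/|x-y|$ are the sines of the angles between
the line $xy$ and the two segments. Hence
$$ |x-y|\,|\sin(\theta_x-\theta_y)|\le d_x(y)+d_y(x). $$
Together with \eqref{E6}, this gives, for all distinct $x,y\in B$,
\begin{align*}
&1_S(x)1_S(y)\,\frac{d_x(y)d_y(x)}{|x-y|}\\
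&\qquad\ge\frac s3\,|\sin(\theta_x-\theta_y)|\,
\Big(1_S(x)\chi(d_x(y))+1_S(y)\chi(d_y(x))-1\Big).
\end{align*}
Indeed, if $x$ or $y$ is not in $S$, then the right side is at most zero.

Fix $x$, and let $t_x=\langle x,u(\theta_x)\rangle$. We have
$n_B(\theta_x,t)\ge1$ on an interval of length $w(\theta_x)$. Also $\chi\ge0$
and $\int_\RR(1-\chi(|t|))\,dt=s/2$. Therefore, by \eqref{E1},
$$ \int_B|\sin(\theta_x-\theta_y)|\,\chi(d_x(y))\,dy
=\int_\RR n_B(\theta_x,t)\,\chi(|t-t_x|)\,dt\ge w(\theta_x)-\frac s2 . $$
Integrating over $B\times B$ and using $w\le D$, we get
\begin{align}
\frac3s\,I(S)&\ge\int_S\big(2w(\theta_x)-s\big)\,dx-\int_B\beta(\theta_x)\,dx
\nonumber\\
&\ge\int_B(w-e)(\theta_x)\,dx-sL-(2D-s)\Lambda . \label{E7}
\end{align}

Every Lipschitz function $F$ of period $\pi$ satisfies
$$ \int_BF(\theta_x)\,dx=\frac12\int_0^\pi(F\beta-F'\beta')\,d\theta . $$
For one segment this is the identity
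$\int_0^\pi(F\sin\theta-F'\cos\theta)\,d\theta=2F(0)$, and the general case
follows by summation. With $F=w-e$ and $\beta=w+e$, it gives
\begin{equation} \label{E8}
\int_B(w-e)(\theta_x)\,dx=2a+\frac12\int_0^\pi(e'^2-e^2)\,d\theta .
\end{equation}

Write $e=\bar e+\sum_{j\ge1}c_j\cos(2j\theta-\phi_j)$, where
$\bar e=2\delta/\pi$ and $c_j\ge0$. Since $\sum_{j\ge1}1/(4j^2-1)=1/2$, the
Cauchy--Schwarz inequality gives
$$ (\eta-\bar e)^2\le\Big(\sum_jc_j\Big)^2\le\frac12\sum_j(4j^2-1)c_j^2 . $$
It follows that
$$ \int_0^\pi(e'^2-e^2)\,d\theta=\frac\pi2\sum_j(4j^2-1)c_j^2-\pi\bar e^2
\ge\pi(\eta-\bar e)^2-\pi\bar e^2=\pi\eta^2-4\delta\eta . $$
Substitution in \eqref{E8} and \eqref{E7} completes the proof.
\end{proof}

\begin{theorem} \label{T2}
Every barrier for the unit square is longer than $2.02$. Every barrier for the
disk of unit radius is longer than $3.195$. Every barrier for the equilateral
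triangle of unit side is longer than $1.517$.
\end{theorem}
\begin{proof}
We first derive an inequality for a general body. Suppose that $K$ lies in the
unit disk, and that every point outside this disk sees $K$ under an angle of at
most $2\alpha\le\pi$. Let $B$ be a segment barrier with $\delta\le1/4$, and let
$S$ and $\Lambda$ be as in Lemma~\ref{L3}.

Let $\Gamma_K\subset\Gamma$ be the set of lines that meet $K$. It has measure
$2p$, so $\int(n_B-1_{\Gamma_K})=4\delta$. On $\Gamma_K$ we have
$(n_S-1)_+\le n_B-1$. Off $\Gamma_K$ we have
$(n_S-1)_+\le n_B-n_{B\setminus S}$ almost everywhere. Thus
$$ H(S)\le\eta,\qquad
W(S)\le4\delta-\int_{\Gamma\setminus\Gamma_K}n_{B\setminus S} . $$
For $x\in B\setminus S$, the lines through $x$ that meet $K$ correspond to two
intervals of $\theta$, each of length at most $2\alpha$. The integral of
$|\sin(\theta-\theta_x)|$ over such an interval is at most $2\sin\alpha$.
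By \eqref{E1},
$$ W(S)\le4\delta-4(1-\sin\alpha)\Lambda\le1 . $$
Theorem~\ref{T1} now gives
\begin{equation} \label{E9}
I(S)\le16\delta\Big(1+\frac45\eta\sqrt\delta+\frac13\eta^2\Big)
-16(1-\sin\alpha)\Lambda .
\end{equation}

Choose $s>0$ such that
\begin{equation} \label{E10}
s(2D-s)\le48(1-\sin\alpha).
\end{equation}
Then the terms with $\Lambda$ can be discarded when we compare \eqref{E9} with
Lemma~\ref{L3}. What remains is
\begin{equation} \label{E11}
P(\delta)-Q(\delta)\,\eta+T(\delta)\,\eta^2\le0,
\end{equation}
where
$$ P(\delta)=sa-\frac{s^2}2\Big(\frac p2+\delta\Big)-24\delta,\quad
Q(\delta)=s\delta+\frac{96}5\delta^{3/2},\quad
T(\delta)=\frac{\pi s}4-8\delta . $$
The functions $P$ and $T$ decrease, $Q$ increases, and $\eta\ge0$. Suppose that
some $\delta_0\le1/4$ satisfies
\begin{equation} \label{E12}
T(\delta_0)>0\qquad\text{and}\qquad4P(\delta_0)T(\delta_0)>Q(\delta_0)^2 .
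\end{equation}
Then \eqref{E11} fails for every $\delta\le\delta_0$, and hence
$b(K)\ge p/2+\delta_0$.

We apply this to the square and the equilateral triangle inscribed in the unit
circle, and to the concentric disk of radius $0.94$. From outside the unit disk,
a chord with central angle $\gamma\le\pi$ is seen under an angle of at most
$\pi-\gamma/2$. A polygon is seen under the angle subtended by two of its
vertices. So we can take $\alpha=3\pi/8$ for the square and $\alpha=\pi/3$ for
the triangle. The remaining data are in Table~\ref{table2}.

\begin{table}[hbtp]
\begin{center}
\begin{tabular}{||c|c|c|c||} \hline
 & square, side $\sqrt2$ & disk, radius $0.94$ & triangle, side $\sqrt3$
 \\ \hline
$p/2$ & $2\sqrt2$ & $0.94\,\pi$ & $3\sqrt3/2$ \\
$a$ & $2$ & $0.8836\,\pi$ & $9\sqrt3/8$ \\
$D$ & $2$ & $1.88$ & $\sqrt3$ \\
$\alpha$ & $3\pi/8$ & $\arcsin0.94$ & $\pi/3$ \\ \hline
$s$ & $0.7$ & $0.92$ & $0.74$ \\
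$\delta_0$ & $0.0283$ & $0.0503$ & $0.0295$ \\ \hline
$P(\delta_0)\ge$ & $0.0208$ & $0.0755$ & $0.0144$ \\
$Q(\delta_0)\le$ & $0.1113$ & $0.2630$ & $0.1192$ \\
$T(\delta_0)\ge$ & $0.323$ & $0.320$ & $0.345$ \\ \hline
\end{tabular}
\end{center}
\caption{\small Parameters for the proof of Theorem~\ref{T2}.}
\label{table2}
\end{table}

In all three cases the left side of \eqref{E10} is at most $2.62$, and the
right side is at least $2.88$. Condition \eqref{E12} also holds: the values of
$4PT$ exceed $0.026$, $0.096$ and $0.019$, while those of $Q^2$ are below
$0.013$, $0.070$ and $0.015$, respectively. Rescaling to unit size gives the
lower bounds
$$ 2+\frac{0.0283}{\sqrt2}>2.02,\qquad
\pi+\frac{0.0503}{0.94}>3.195,\qquad
\frac32+\frac{0.0295}{\sqrt3}>1.517, $$
as required.
\end{proof}

\section{Barriers in space} \label{sec:space}

In $\RR^d$ one blocks lines by hypersurfaces; the case $d=3$ was studied by
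Brakke~\cite{Br92}. Let $\HH^j$ denote $j$-dimensional Hausdorff measure. Call
a Borel set {\em $j$-rectifiable} if it has finite $\HH^j$ measure and is
covered, up to an $\HH^j$-null set, by countably many $j$-dimensional $C^1$
submanifolds. The analogue of Jones' bound is half the surface area of the
body. For the ball we improve it by a factor that does not depend on $d$.

\begin{theorem} \label{T3}
Let $d\ge2$, and let $B\subset\RR^d$ be a $(d-1)$-rectifiable set that meets
every line meeting the unit ball. Then
$$ \HH^{d-1}(B)\ge\frac{3.195}{2\pi}\,\HH^{d-1}(\mathbb S^{d-1})
>1.017\cdot\frac12\,\HH^{d-1}(\mathbb S^{d-1}). $$
In particular, for $d=3$ the area of $B$ is at least $6.39$.
\end{theorem}
\begin{proof}
First let $d=2$, and fix $\varepsilon>0$. Split $B$ into a null set and
countably many disjoint Borel subsets of $C^1$ curves. By outer regularity, these
subsets can be covered by countably many arcs of total length at most
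$\HH^1(B)+\varepsilon$. Cover the null set by countably many disks of total
circumference at most $\varepsilon$. A line that meets a disk also meets its
boundary, so the arcs and the circles form a barrier in the sense of
Section~\ref{sec:intro}. Theorem~\ref{T2} gives
$\HH^1(B)+2\varepsilon>3.195$, and we let $\varepsilon\to0$.

For $d\ge3$ we use the slicing and Crofton formulas for rectifiable
sets~\cite[Section 3.2]{F69}. They state that if $A$ is $(d-1)$-rectifiable,
then $A\cap\Pi$ is $1$-rectifiable for almost every affine $2$-plane $\Pi$, and
$$ \int\HH^1(A\cap\Pi)\,d\Pi=\gamma_d\,\HH^{d-1}(A). $$
Here $d\Pi$ is the motion-invariant measure on planes, and $\gamma_d>0$ does
not depend on $A$. If $\Pi$ meets the interior of the ball, then $B\cap\Pi$
blocks all lines of $\Pi$ that meet the disk bounded by
$\mathbb S^{d-1}\cap\Pi$. By the planar case and scaling,
$$ \HH^1(B\cap\Pi)\ge\frac{3.195}{2\pi}\,\HH^1(\mathbb S^{d-1}\cap\Pi) $$
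for almost every $\Pi$. Integration over $\Pi$ proves the theorem.
\end{proof}

The whole sphere is a barrier, so the best possible factor in Theorem~\ref{T3}
lies between $1.017$ and $2$ in every dimension. Our argument uses only planar
sections, and it cannot detect any growth with $d$.

\begin{problem}
Does the infimum of the areas of barriers for the unit ball in $\RR^d$, divided
by the area of a hemisphere, tend to $2$ as $d\to\infty$?
\end{problem}

\end{document}
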